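\documentclass[11pt, reqno]{amsart}
\usepackage{fourier,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Frobenius scaling for symplectic reflection algebras]{Frobenius scaling for the symplectic reflection algebra of a quaternionic reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

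\begin{abstract}
We prove that the category of finite-dimensional representations of a symplectic reflection algebra is unchanged, up to a Galois twist, when the parameter is scaled by a positive integer $k$ prime to $30$, to the order of the group, and to the denominators of the parameter. The equivalence multiplies characters by an explicit character of degree $k^n$. For complex reflection groups such equivalences come from Hecke algebras; ours comes from the Frobenius map and exists for every finite symplectic group. In particular we obtain analogs of the rational parking spaces for all irreducible quaternionic reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational parking spaces} Let $W$ be an irreducible Weyl group of rank $n$ with Coxeter number $h$ and exponents $e_1,\dots,e_n$. For each positive integer $k$ prime to $h$, the rational Cherednik algebra with parameter $k/h$ has an irreducible representation of dimension $k^n$, the \emph{rational parking space} (see \cite{BEG}, \cite{Gor} and \cite{GoGr}). Much of the numerology of $W$ can be read from it. For instance, the trivial and sign characters occur with multiplicities
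$$\frac{1}{|W|}\prod_{i=1}^n (k+e_i) \quad \text{and} \quad \frac{1}{|W|}\prod_{i=1}^n (k-e_i).$$
Behind these modules is a symmetry. By Rouquier's work \cite{Rou}, in the form given to it by Gordon and Griffeth \cite{GoGr}, multiplying the parameter by $k$ changes category $\cO$ only by a Galois twist, and the rational parking space corresponds to the trivial module at the parameter $1/h$. This argument extends to complex reflection groups. It rests on lowest weight theory and on the Hecke algebra, a quotient of the group algebra of the braid group.

\subsection{Quaternionic reflection groups} There is now good evidence that this numerology has a quaternionic counterpart. For an irreducible quaternionic reflection group $W$ of rank $n$ with $N$ reflections, Cartaya and Griffeth \cite{CaGr} proposed the integer
$$g=2N/n$$
as a replacement for $h$, and constructed modules of dimension $(g+1)^n$ for the imprimitive groups of rank at least three. Griffeth and Guevara \cite{GrGu} computed the Poincar\'e polynomial $p_W(t)$ of the hyperplane complement (with $t$ in cohomological degree three) and the generating function $c_W(t)$ for the codimensions of fixed spaces. They found unexpectedly many linear factors, and asked for structure common to all quaternionic reflection groups that would account for such behavior.

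The tools of the complex theory are not available here. An irreducible group that is not complex preserves no Lagrangian subspace, so there is no category $\cO$, and its hyperplane complement is simply connected, so there is no braid group. Finite-dimensional representations of its symplectic reflection algebra have been studied mainly in rank one \cite{CBH} and for wreath products (see for example \cite{EtMo}). We will show that the scaling symmetry nevertheless holds for all quaternionic reflection groups, and in fact for all finite symplectic groups.

\subsection{Symplectic reflection algebras} Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n$ and let $W \subseteq \Sp(V)$ be a finite group. A quaternionic reflection group of rank $n$ gives such a pair by restriction of scalars. For $w \in W$ we have $V=V^w \oplus V_w$, where $V^w$ is the fixed space and $V_w=(1-w)V$. We put $r(w)=\dim(V_w)/2$, and write $\omega_w$ for the pullback of $\omega$ by the projection onto $V_w$. The \emph{reflections} are the elements $s$ with $r(s)=1$, and a \emph{parameter} is a conjugation-invariant function $s \mapsto c_s$ on the set of reflections. The \emph{symplectic reflection algebra} $H_c(V)$ of \cite{EtGi} is the quotient of $T(V) \rtimes W$ by the relations
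\begin{equation} \label{relation}
[x,y]=\kappa_c(x,y) \quad \text{for $x,y \in V$, where} \quad \kappa_c=\omega-2\sum_s c_s \omega_s s.
\end{equation}
Up to isomorphism it depends only on $c$ and the representation $V$, since any two invariant symplectic forms on $V$ are equivalent.

Let $k$ be a positive integer prime to $2|W|$. We write $V^{(k)}$ for the Galois conjugate of $V$ with character $w \mapsto \tr(w^k,V)$, and put
$$[k](\zeta)=\zeta^{-(k-1)/2}+\zeta^{-(k-3)/2}+\cdots+\zeta^{(k-1)/2}.$$
If $w$ has eigenvalues $\zeta_1^{\pm 1},\dots,\zeta_n^{\pm 1}$ on $V$, and a reflection $s$ has eigenvalues $\zeta_s^{\pm 1}$ on $V_s$, we define
$$\rho_k(w)=\prod_{i=1}^n [k](\zeta_i) \quad \text{and} \quad (k*c)_s=\frac{k}{[k](\zeta_s)}\, c_s.$$
The number $[k](\zeta_s)$ is a cyclotomic unit, and $\rho_k(w)$ is never zero. For a reflection of order two, $(k*c)_s=(-1)^{(k-1)/2} k c_s$.

We call $c$ \emph{$k$-integral} if for each prime $p$ dividing $k$ some field isomorphism $\CC \cong \overline{\QQ}_p$ takes all the $c_s$ to elements of non-negative valuation. This holds when the $c_s$ are algebraic numbers with denominators prime to $k$. By Noether normalization, it holds for any given $c$ once $k$ avoids a finite set of primes.

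\subsection{The scaling theorem} Our main result requires no hypothesis on $W$.

\begin{theorem} \label{main theorem}
Let $W \subseteq \Sp(V)$ be a finite group, let $k$ be a positive integer prime to $30|W|$, and let $c$ be a $k$-integral parameter.
\begin{itemize}
\item[(a)] There is a $\CC$-linear equivalence $F_k$ from the category of finite-dimensional $H_c(V^{(k)})$-modules to the category of finite-dimensional $H_{k*c}(V)$-modules.
\item[(b)] For each such module $L$ and each $w \in W$ we have $\tr(w,F_k L)=\rho_k(w) \tr(w,L)$. In particular $\dim(F_k L)=k^n \dim(L)$.
\item[(c)] The algebra $H_c(V^{(k)})$ is simple if and only if $H_{k*c}(V)$ is simple.
\end{itemize}
\end{theorem}

Applying $F_k$ to the trivial module produces the quaternionic rational parking spaces.

\begin{theorem} \label{parking theorem}
Let $W$ be an irreducible quaternionic reflection group of rank $n$, let $k$ be a positive integer prime to $30g|W|$, and let $c=k*(1/g)$. Thus $c=(-1)^{(k-1)/2}k/g$ if all the reflections have order two.
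\begin{itemize}
\item[(a)] The algebra $H_c(V)$ has exactly one finite-dimensional irreducible representation $L_k$. It has dimension $k^n$ and character $\rho_k$, and every finite-dimensional representation is a direct sum of copies of it.
\item[(b)] Suppose the character of $V$ is rational and $\epsilon k$ is a square modulo $2|W|$, where $\epsilon=\pm 1$. Then
$$\dim(L_k^W)=k^n c_W(\epsilon/k)/|W|.$$
If moreover $\epsilon=1$ and $W$ has a linear character $\sgn$ equal to $-1$ on every reflection, then $\sgn$ occurs in $L_k$ with multiplicity $k^n p_W(-1/k)/|W|$.
\end{itemize}
\end{theorem}

Under the hypotheses of (b), a linear factor $1+kt$ of $c_W(t)$ (when $\epsilon=-1$) or of $p_W(t)$ (when $\epsilon=1$) therefore means what it means for a Weyl group: a linear character is missing from $L_k$. We give examples in \ref{examples}. We do not prove \emph{a priori} that these multiplicities vanish, so we interpret these factors of \cite{GrGu} but do not derive them. The primes $3$ and $5$ are excluded because of our convergence estimates, and we know no other reason to exclude them when they do not divide $|W|$.

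\subsection{The method} It is enough to treat a prime $k=p$. The parameter $p*c$ is divisible by $p$, so modulo $p$ the algebra $H_{p*c}(V)$ is the skew group ring of a Weyl algebra. The latter is an Azumaya algebra of rank $p^{2n}$ over the ring generated by the $p$th powers of the elements of $V$. Hence a completion of $H_{p*c}(V)$ is a matrix algebra over a ring whose generators commute modulo $p$. We show that after these generators are divided by $\sqrt{p}$ they can be corrected so as to satisfy \eqref{relation} exactly, for the representation $V^{(p)}$ and the parameter $c$.

Section 2 constructs a contracting homotopy with controlled denominators. Section 3 uses it in a Newton iteration to correct the generators, and Section 4 applies this to $H_{p*c}(V)$. Section 5 identifies the resulting parameter, and Section 6 shows that no finite-dimensional module is lost in the completion. No classification is used in the proof of Theorem \ref{main theorem}(a) and (b).

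Several ingredients have precedents. Bezrukavnikov and Kaledin \cite{BeKa} used the Azumaya property of the Weyl algebra to study symplectic quotients, and the Poisson bracket obtained by lifting it modulo $p^2$ appears in \cite{BeKo}. For rings of differential operators, Frobenius descent is due to Berthelot \cite{Ber}, and Shiho \cite{Shi} gave a version for $p$-connections. Completions of Cherednik algebras over $p$-adic fields are studied in \cite{Pen}. Section 2 is a quantitative form of the Hochschild cohomology computations in \cite{AFLS} and \cite{EtGi}, and the chains used in Section 5 are algebraic Chern--Simons forms in the sense of Quillen \cite{Qui}.

\section{Homological preliminaries: a homotopy with small denominators}

\subsection{Setup} We fix a prime $p \geq 7$ not dividing $|W|$, and a finite extension $K$ of $\QQ_p$ containing $\sqrt{p}$. We write $\cO$ for its ring of integers and normalize the valuation by $\val(p)=1$. In this section and the next, $V$ is a free $\cO$-module of rank $2n$ with a perfect alternating form $\omega$, on which $W$ acts faithfully and symplectically. Parameters take values in $\cO$. Let $H_\cO$ be the $\cO$-algebra defined by \eqref{relation} and put $H=H_c=K \otimes H_\cO$. By the PBW theorem of \cite{EtGi}, the elements $x^\alpha w$, where $x^\alpha$ runs over the ordered monomials in a basis $x_1,\dots,x_{2n}$ of $V$, form an $\cO$-basis of $H_\cO$.

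\begin{lemma} \label{codimension lemma}
Let $s$ be a reflection and $w \in W$. Then $r(sw) \geq r(w)-1$. If $V_s \not\subseteq V_w$, as happens whenever $\omega_s$ is non-zero on $V^w$, then $r(sw)=r(w)+1$.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second we extend scalars to $\CC$ and choose a $W$-invariant quaternionic structure. Then $V_s$ is a quaternionic line and $V_w$ is a quaternionic subspace, so $V_s \cap V_w=0$. If $swx=x$ then $wx-x=s^{-1}x-x$ lies in this intersection. Hence $V^{sw}=V^s \cap V^w=(V_s \oplus V_w)^\perp$.
\end{proof}

\subsection{Reordering} For each $w \in W$ we choose a graded $\cO$-linear section $\sigma_w$ of $T(V) \to S(V)$ that maps $S(V^w)$ into $T(V^w)$. By averaging over centralizers we may assume $u\sigma_w u^{-1}=\sigma_{uwu^{-1}}$ for all $u \in W$. The map $f \otimes w \mapsto \sigma_w(f)w$ then identifies $S(V) \rtimes W$ with $H_\cO$, compatibly with conjugation by $W$. If $f$ is homogeneous of degree $m$, we say that $\sigma_w(f)w$ has \emph{degree} $m$ and \emph{sector} $w$.

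\begin{lemma} \label{reordering lemma}
Let $z$ be a word of length $m$ in elements of $V$, with image $\overline{z}$ in $S(V)$. In $T(V) \rtimes W$, the element $zw-\sigma_w(\overline{z})w$ is an $\cO$-linear combination of
\begin{itemize}
\item[(a)] elements $z_1([x,y]-\kappa_c(x,y))z_2w'$, where the word $z_1z_2$ has length at most $m-2$, and
\item[(b)] elements $\sigma_{w'}(f)w'$ of degree $m' \leq m-2$ with $m'-2r(w') \leq m-2r(w)$.
\end{itemize}
If the letters of $z$ lie in $V^w$, we may take $m'-2r(w') \leq m-2r(w)-2$ in (b).
\end{lemma}
\begin{proof}
The difference $z-\sigma_w(\overline{z})$ is a combination of elements $z_1[x,y]z_2$. Replacing $[x,y]$ by $\kappa_c(x,y)$ gives words of length $m-2$ multiplied by $w$ or by some $sw$, and we apply Lemma \ref{codimension lemma} and induction. In the last case we may take $x,y \in V^w$, so that only those $s$ with $r(sw)=r(w)+1$ occur in the first step.
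\end{proof}

For a rational number $\lambda>0$ we put
$$\nu_\lambda\Big(\sum a_{\alpha,w}\, \sigma_w(x^\alpha)w\Big)=\min \big(\val(a_{\alpha,w})-\lambda|\alpha|\big).$$
Then $\nu_\lambda(ab) \geq \nu_\lambda(a)+\nu_\lambda(b)$, and the completion $H_{c,\lambda}$ of $H_c$ is a Banach algebra. These algebras grow as $\lambda$ decreases, and we put
$$H_c^\dagger=\bigcup_{\lambda>1/12} H_{c,\lambda}.$$

\subsection{The Koszul complex} Let $C^j=\Hom_W(\Lambda^jV,H)$, where $W$ acts on $H$ by conjugation, with
\begin{equation} \label{differential}
(df)(y_0,\dots,y_j)=\sum_i (-1)^i [y_i,f(y_0,\dots,\widehat{y_i},\dots,y_j)].
\end{equation}
We have $d^2=0$ because $s$ fixes every alternating form divisible by $\omega_s$. We extend $\nu_\lambda$ to cochains by taking the minimum over a basis of $\Lambda^j V$, and call a cochain \emph{integral} if it takes values in $H_\cO$. A $j$-cochain with values of degree $m$, in sectors $w$ with $r(w)=r$, has \emph{weight}
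$$\mu=m+j-2r.$$
A cochain is \emph{even} if all its components have even weight. Let $\Omega_0 \subseteq C$ be the space of cochains $\sum_w \gamma(w)\, \omega_w^{r(w)} w$, where $\gamma$ is a $K$-valued class function. Its part in cohomological degree two consists of the cochains $\sum_s \gamma(s) \omega_s s$.

\begin{proposition} \label{homotopy}
The differential vanishes on $\Omega_0$. There are a projection $Q:C \to \Omega_0$ and a map $h:C^\bullet \to C^{\bullet-1}$, both preserving the parity of the weight, with
$$Qd=0 \quad \text{and} \quad 1=Q+dh+hd.$$
Let $f \in C^j$ be integral with values of degree $m$, and let $\ell$ be the largest valuation of a positive integer that is at most $m+j$ and has the parity of $m+j$ (with $\ell=0$ if there is none). Then for $\lambda \geq 1/12$,
$$\nu_\lambda(Qf),\ \nu_\lambda(hf) \geq -\lambda(m+j)-\ell, \quad \text{and} \quad \nu_\lambda(hf) \geq -\lambda(m+1)-\ell \ \text{ if $j=2$.}$$
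\end{proposition}

The proof uses the homological perturbation lemma (see \cite{Cra}), which we recall. A \emph{retraction} of one complex onto another consists of chain maps $i,q$ and a homotopy $h$ with $qi=1$, $1-iq=dh+hd$, and $hi=qh=h^2=0$. Suppose the differential of the large complex is changed to $d+\delta$, where $\delta h$ and $h \delta$ are locally nilpotent. Then
\begin{equation} \label{perturbation}
i'=(1+h\delta)^{-1}i, \quad q'=q(1+\delta h)^{-1}, \quad h'=h(1+\delta h)^{-1}
\end{equation}
is a retraction onto the small complex, whose differential is changed by $q(1+\delta h)^{-1}\delta i$.

\begin{proof}
\emph{The first retraction.} Write $d=d_0+\delta$, where $d_0$ is the part that raises the degree by one. In sector $w$ we have $[x,fw]=((x-wx)f)w$ up to terms of lower degree, so $d_0$ is the Koszul differential of the map $1-w$. Since $1-w$ is invertible on $V_w$, the cohomology of $d_0$ is
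$$\Omega=\Big( \bigoplus_w S(V^w) \otimes \Lambda^\bullet (V^w)^* \otimes \Lambda^{2r(w)} V_w^* \cdot w \Big)^W.$$
Over $\cO$ both the complex and its cohomology are free, and $|W|$ is invertible. So there is an integral retraction $(i,q,h_0)$ of $(C,d_0)$ onto $\Omega$, where $i$ is the inclusion, $q$ is restriction, and $h_0$ preserves sectors and lowers the degree by one. Thus $h_0$ lowers the weight by two. By Lemma \ref{reordering lemma}, $\delta$ lowers the degree and raises the weight by at most two. Hence $\delta h_0$ and $h_0\delta$ lower the degree and do not raise the weight, and \eqref{perturbation} gives an integral retraction $(i',q',h')$ of $(C,d)$ onto $(\Omega,d')$. None of these three maps raises the degree or the weight.

Using $\omega$ we regard the summand of $\Omega$ indexed by $w$ as the space of polynomial differential forms on $V^w$. The weight is then the sum of the polynomial degree and the form degree. Let $d_1$ be the de Rham differential. We claim that
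\begin{equation} \label{weight claim}
\text{$d'=d_1+\delta'$, where $\delta'$ is integral and lowers the weight by at least two.}
\end{equation}
Consider a term of $\Omega$ with coefficient $f \in S(V^w)$. It contains the volume form of $V_w$, so only the vectors $y \in V^w$ contribute to \eqref{differential}, through $[y,\sigma_w(f)]w$. Expand this commutator by the Leibniz rule. The terms of \eqref{relation} involving a reflection give words in sectors $sw$ with $r(sw)=r(w)+1$, and so have smaller weight. The terms involving $\omega$ give words in $V^w$, whose image in $S(V^w)$ is the derivative of $f$ along $y$. By Lemma \ref{reordering lemma}, $\delta i-id_1$ therefore lowers the weight by at least two. As $h_0i=0$ and $d'=q(1+\delta h_0)^{-1}\delta i$, the claim follows. The same calculation shows that $\delta i$ vanishes in weight zero, and the weight zero part of $\Omega$ is $\Omega_0$.

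\emph{The second retraction.} In weight $\mu>0$ let $h_1$ be $\mu^{-1}$ times contraction with the Euler vector field, and put $h_1=0$ in weight zero. This retracts $(\Omega,d_1)$ onto $\Omega_0$, with projection $q_1$. By \eqref{weight claim} we may perturb it by $\delta'$, which vanishes on $\Omega_0$. Composing the two retractions gives
$$Q=q_1(1+\delta'h_1)^{-1}q' \quad \text{and} \quad h=h'+i'h_1(1+\delta'h_1)^{-1}q'.$$

\emph{The estimates.} The term $h'f$ is integral of degree less than $m$. Every other term of $hf$ or $Qf$ is an integral cochain divided by a product $\mu_1 \cdots \mu_b$ (possibly empty, in the case of $Qf$), where
$$m+j \geq \mu_1>\cdots>\mu_b>0$$
and the $\mu_i$ have the parity of $m+j$. Among $a$ consecutive terms of an arithmetic progression of difference two, omit one of largest valuation. Each remaining term has valuation at most that of its difference from the omitted one, so their product has valuation at most $\val((a-1)!) \leq (a-1)/(p-1)$. Since $p \geq 7$,
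$$\val(\mu_1 \cdots \mu_b) \leq \ell+\frac{m+j-\mu_b}{2(p-1)} \leq \ell+\lambda(m+j-\mu_b).$$
This proves the bound for $Qf$. The corresponding term of $hf$ is the image under $i'$ of a $(j-1)$-cochain in $\Omega$ of weight $\mu_b$. In $\Omega$ such a cochain has $2r \leq j-1$, so its degree is at most $\mu_b$, and is $\mu_b-1$ when $j=2$. This gives the bounds for $hf$.
\end{proof}

\subsection{Consequences} Since $\ell \leq \log_p(m+j+1)$, the maps $Q$ and $h$ are continuous from $\nu_\lambda$ to $\nu_{\lambda'}$ whenever $\lambda>\lambda' \geq 1/12$. We extend them to the completions. An element $w$ is \emph{elliptic} if $V^w=0$.

\begin{corollary} \label{homotopy corollary}
\begin{itemize}
\item[(a)] The complexes \eqref{differential} with values in $H_c$ and in $H_c^\dagger$ both have cohomology $\Omega_0$, and the inclusion is a quasi-isomorphism.
\item[(b)] Restriction identifies the traces on $H_c$ with the class functions on the set of elliptic elements of $W$. Every trace is continuous for $\nu_\lambda$ when $\lambda>1/12$.
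\item[(c)] Let $a \geq 0$ be an integer and suppose $\lambda-7^{-a}/11 \geq \lambda' \geq 1/12$. Let $f$ be an even $j$-cochain with $\nu_\lambda(f) \geq \varepsilon$. If $j=2$ then
$$\nu_{\lambda'}(hf) \geq \varepsilon-\lambda'-a \quad \text{and} \quad \nu_{\lambda'}(Qf) \geq \varepsilon-2\lambda'-a,$$
and if $j=3$ then $\nu_{\lambda'}(hf) \geq \varepsilon-3\lambda'-a$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from $1=Q+dh+hd$. For (b), averaging over $W$ identifies $H/[H,H]$ with $C^{2n}/dC^{2n-1}$. The continuous map $Q$ identifies this with the span of the sums of the elliptic conjugacy classes.

For (c), the component of $f$ of degree $m$ has coefficients of valuation at least $\varepsilon+\lambda m$, so it suffices to show $\ell \leq a+7^{-a}m/11$. Suppose $\ell=a+t$ with $t \geq 1$. As $m+j$ is even we have $m+j \geq 2p^{a+t}$, so $m \geq 7^a(2 \cdot 7^t-3) \geq 11 \cdot 7^a t$.
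\end{proof}

\section{A normal form}

\subsection{Approximate symplectic reflection algebras} \label{approximate} Let $\cB$ be an $\cO$-algebra containing $\cO W$, with an automorphism $\iota$ that fixes $W$. Let $X:V \to \cB$ be a $W$-equivariant linear map with $\iota X=-X$. We assume the following.
\begin{itemize}
\item[(i)] The algebra $\cB$ consists of all formal series $\sum a_{\alpha,w}X^\alpha w$ with $a_{\alpha,w} \in \cO$, where $X^\alpha$ runs over the ordered monomials in $X(x_1),\dots,X(x_{2n})$. Multiplication and $\iota$ are continuous for coefficientwise convergence.
\item[(ii)] For some parameter $c_0$ we have $[X(x),X(y)] \equiv p\,\kappa_{c_0}(x,y)$ modulo $p^2\cB$.
\end{itemize}
For rational $\lambda$ with $0<\lambda<1/2$ put
$$\nu_\lambda\Big(\sum a_{\alpha,w}X^\alpha w\Big)=\min \big(\val(a_{\alpha,w})+(1/2-\lambda)|\alpha|\big).$$
Interchanging two factors $X$ replaces them by an element of $p\cB$, which has larger valuation. Hence $\nu_\lambda(ab) \geq \nu_\lambda(a)+\nu_\lambda(b)$, and the completion $\cB_\lambda$ of $K \otimes \cB$ is a Banach algebra.

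\begin{proposition} \label{normal form}
There is an $\cO$-valued parameter $c$ such that for $1/12<\lambda \leq 41/462$ there is an isometric isomorphism $H_{c,\lambda} \cong \cB_\lambda$ that is the identity on $W$.
\end{proposition}

\subsection{Frames} A \emph{frame} in $\cB_\lambda$ is a $W$-equivariant linear map $\xi:V \to \cB_\lambda$ with $\iota \xi=-\xi$ and $\nu_\lambda(\xi-X/\sqrt{p})>0$. It is then also a frame for every smaller $\lambda$. Substituting $\xi$ into $\sigma_w(x^\alpha)w$ gives $p^{-|\alpha|/2}X^\alpha w$ up to terms of larger valuation. So for any parameter $c$ this substitution defines an isometric isomorphism of Banach spaces
$$T:H_{c,\lambda} \to \cB_\lambda.$$
It commutes with conjugation by $W$, and it takes elements of degree $m$ to eigenvectors of $\iota$ with eigenvalue $(-1)^m$. Define the \emph{error} $E$ by
$$E(x,y)=[\xi(x),\xi(y)]-\kappa_c(x,y),$$
and let $d_\xi$ be given by \eqref{differential} with $\xi(y_i)$ in place of $y_i$.

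By Lemma \ref{reordering lemma}, if $z$ is a word of length $m$ then $T(zw)$ differs from $z(\xi)w$ by an element of valuation at least $\nu_\lambda(E)-\lambda(m-2)$. Therefore every cochain $f$ satisfies
\begin{equation} \label{mismatch}
\nu_\lambda(Tdf-d_\xi Tf) \geq \nu_\lambda(f)+\lambda+\nu_\lambda(E).
\end{equation}

\subsection{One step of the iteration} Let $\lambda,\lambda'$ and $a$ be as in Corollary \ref{homotopy corollary}(c), and suppose $\nu_\lambda(E) \geq \varepsilon>2\lambda'+a$. The Jacobi identity gives $d_\xi[\xi,\xi]=0$. We also have $d_\xi\kappa_c=0$, since the cyclic sum of $\omega_s(x,y)(z-sz)$ vanishes. Thus $d_\xi E=0$, and by \eqref{mismatch} the even cochain $e=T^{-1}E$ satisfies
$$\nu_\lambda(de) \geq 2\varepsilon+\lambda.$$
We define a new frame and a new parameter by
$$\xi^+=\xi+\eta, \quad \eta=-The, \quad \text{and} \quad \kappa_{c^+}=\kappa_c+Qe.$$
By Corollary \ref{homotopy corollary}(c),
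\begin{equation} \label{corrections}
\nu_{\lambda'}(\eta) \geq \varepsilon-\lambda'-a>0 \quad \text{and} \quad \val(c^+_s-c_s) \geq \varepsilon-2\lambda'-a>0,
\end{equation}
so $\xi^+$ is a frame in $\cB_{\lambda'}$ and $c^+$ takes values in $\cO$. Using $e=Qe+dhe+hde$ we find that the new error is
$$E^+=Thde+(Td-d_\xi T)he+[\eta,\eta].$$
For $\nu_{\lambda'}$ these three terms have valuations at least $2\varepsilon-2\lambda'-a$, $2\varepsilon-a$, and $2\varepsilon-2\lambda'-2a$. Hence
\begin{equation} \label{newton}
\nu_{\lambda'}(E^+) \geq 2\varepsilon-2\lambda'-2a.
\end{equation}

\subsection{Proof of Proposition \ref{normal form}} Put $a_i=0$ for $0 \leq i \leq 3$ and $a_i=i-2$ for $i \geq 4$, and define
$$\lambda_0=5/11, \quad \lambda_{i+1}=\lambda_i-7^{-a_i}/11, \quad \varepsilon_0=1, \quad \varepsilon_{i+1}=2\varepsilon_i-2\lambda_{i+1}-2a_i.$$
The $\lambda_i$ decrease to $41/462$, which exceeds $1/12$. The first values of $\varepsilon_i$ are
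$$1, \quad 14/11, \quad 2, \quad 40/11, \quad 78/11,$$
and by induction $\varepsilon_i \geq 2i-1$ for $i \geq 4$. It follows that $\varepsilon_i-2\lambda_{i+1}-a_i$ is positive for all $i$ and tends to infinity.

By (ii), the frame $\xi_0=X/\sqrt{p}$ and the parameter $c_0$ have error in $p\cB$, so of valuation at least $\varepsilon_0$. Iterating the step above gives frames $\xi_i$ in $\cB_{\lambda_i}$ and parameters $c_i$, whose errors have valuation at least $\varepsilon_i$ by \eqref{newton}. By \eqref{corrections} they converge, for $\lambda=41/462$, to a frame $\xi$ and a parameter $c$ with error zero. For this pair the isometry $T$ is an algebra homomorphism. \qed

\section{Frobenius descent}

\subsection{Integral models} \label{models} We return to Theorem \ref{main theorem}, with $k=p$ prime, and identify $\CC$ with $\overline{\QQ}_p$ so that $c$ is integral. As $p$ does not divide $|W|$, the representation $V$ has a model $V_0$ with a perfect invariant alternating form $\omega$ over the ring of integers $\cO_0$ of an unramified extension of $\QQ_p$. We enlarge this extension whenever necessary. Let $U_0$ be the twist of $V_0$ by the Frobenius automorphism $\varphi$ of $\cO_0$. We write $x \mapsto x'$ for the semilinear bijection $V_0 \to U_0$, and give $U_0$ the form
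$$\omega_U(x',y')=-\varphi(\omega(x,y)).$$
It is a model of $V^{(p)}$. We choose $K$ as in Section 2, containing $\cO_0$ and the values of $c$, and write $V$ and $U$ for the extensions of $V_0$ and $U_0$ to $\cO$.

Let $H'$ be the $\cO$-form of $H_{c'}(V)$, where $c'=p*c$. The values of $c'$ lie in $p\cO$, so $H'/pH'=A \rtimes W$, where $A$ is the Weyl algebra of $V$ over $\cO/p$. The elements $x^p$ are central in $A$, and $x' \mapsto x^p$ for $x \in V_0$ defines an equivariant linear map $U \to A$. Put $G=W \times \{\pm 1\}$. It acts on $H'$, with $W$ acting by conjugation and $-1$ acting by $-1$ on $V$.

\begin{lemma} \label{weil module}
There is an $\cO G$-lattice $M$ of rank $p^n$, on which $W$ has character $\rho_p$, such that $A/(U) \cong \End(M/pM)$ as algebras with $G$-action.
\end{lemma}
\begin{proof}
We work over the algebraic closure of the residue field of $\cO_0$. There the quotient of the Weyl algebra by the $p$th powers is the endomorphism ring of the space of polynomials in $t_1,\dots,t_n$ modulo $t_1^p,\dots,t_n^p$. The algebraic group $\Sp_{2n}$ acts on this quotient, and since it is simply connected the resulting projective representation lifts to a linear one. The diagonal torus acts on the monomials by their usual weights, shifted by a fixed character. Invariance under the Weyl group forces the character of the representation to be $\prod_i [p](\zeta_i)$. We restrict to $G$, descend to a finite field, and lift to characteristic zero, using that $p$ does not divide $|G|$.
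\end{proof}

\subsection{The completion is a matrix algebra} \label{matrix} Fix a basis $x_1,\dots,x_{2n}$ of $V_0$ and put $Y_i=x_i^p \in H'$. By the PBW theorem, the elements
\begin{equation} \label{p basis}
Y^\alpha x^\beta w \quad \text{with $0 \leq \beta_i<p$ for all $i$}
\end{equation}
form an $\cO$-basis of $H'$. Let $J$ be the ideal generated by the $Y_i$. Moving a factor $Y_i$ past an element of $V$, of $W$, or another $Y_{i'}$ produces corrections in $pH'$. By induction on $i$, the ideal $\sum_{2b+m \geq i} p^bJ^m$ is therefore spanned by the elements $p^bY^\alpha x^\beta w$ with $2b+|\alpha| \geq i$. So the completion $\widehat{H}'$ with respect to these ideals consists of all formal series in the elements \eqref{p basis} with coefficients in $\cO$. We have $\widehat{H}'/p=\widehat{A} \rtimes W$, where $\widehat{A}$ is free of rank $p^{2n}$ over its central subring $Z=(\cO/p)[[U]]$.

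We lift the homomorphism $\End(M) \to A/(U)$ of Lemma \ref{weil module} first to $\widehat{A}$ and then to $\widehat{H}'$. This can be done $G$-equivariantly. Indeed, a matrix algebra is separable, so the lifts across a square-zero ideal form a non-empty affine space, and $G$ has a fixed point in this space because its order is invertible. Writing $\cB$ for the centralizer of $\End(M)$, we obtain
$$\widehat{H}'=\End(M) \otimes \cB.$$
Let $w_M \in \End(M)$ be the operator by which $w$ acts on $M$. By equivariance $\widetilde{w}=w_M^{-1}w$ lies in $\cB$, and $w \mapsto \widetilde{w}$ is a homomorphism. We use it to regard $W$ as a subgroup of the units of $\cB$; thus the original $w$ is $w_M \otimes \widetilde{w}$.

Nakayama's lemma gives $\widehat{A}=\End(M) \otimes Z$, so $\cB/p\cB=Z \rtimes W$. We choose a $G$-equivariant lift $X:U \to \cB$ of the inclusion $U \to Z$. Since $\cB$ is complete and torsion-free, it satisfies condition (i) of \ref{approximate} for the representation $U$, with $\iota$ the action of $-1$.

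\begin{lemma}
The lift $X$ may be chosen so that condition (ii) of \ref{approximate} holds.
\end{lemma}
\begin{proof}
Let $\theta$ be the reduction modulo $p$ of $[X,X]/p$. It is an even $2$-cochain on $U$ with values in $Z \rtimes W$, and the Jacobi identity says that $d_0\theta=0$. The first retraction $(i,q,h_0)$ in the proof of Proposition \ref{homotopy} is integral and graded, so it applies to such cochains. The class $q\theta$ consists of the component of $\theta$ in sector $1$ together with, for each reflection $s$, the component in sector $s$ evaluated on $\Lambda^2U_s$ and taken modulo the ideal $(U_s)$. We will show that the first is $\omega_U$ and that the others are constants.

For $x \in V_0$ we have $X(x') \equiv x^p$ modulo $p\widehat{H}'$. The commutator of an element of $U$ with an element of $\widehat{A}w$ lies in $U_w\widehat{A}w$. So in sector $w$, and modulo $(U_w)$, the element $\theta(x',y')$ agrees with the reduction of $[x^p,y^p]/p$. Now reorder $x^py^p$ using \eqref{relation}. Modulo $p^2$ only the terms of degree at most one in $c'$ survive. Those of degree zero are the same as in the Weyl algebra, namely
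$$\sum_{i=0}^p i!\binom{p}{i}^2\omega(x,y)^i\,y^{p-i}x^{p-i} \equiv y^px^p-p\,\omega(x,y)^p.$$
Those of degree one have the form $c'_s\,b_s\,s$, with $b_s$ a polynomial in $x,y,sx$ and $sy$. In particular the component of $\theta$ in sector $1$ is $\omega_U$.

Next take $x,y \in V_0 \cap V_s$, and let $f\widetilde{s}$, with $f \in Z/(U_s)$, be the component of $\theta(x',y')$ in sector $s$. Let $P$ be the image in $\widehat{A}/(U_s)$ of the Weyl algebra of $V_s$; it is a $p \times p$ matrix algebra over $\cO/p$. We have just seen that $fs_M^{-1} \in P$. By Lemma \ref{weil module} for $V_s$, the action of $s$ on $P$ is conjugation by an element $u \in P$ whose order divides that of $s$. Both $u$ and $s_M$ implement the action of $s$ on $\widehat{A}/(U_s)$, so $s_M=uz$ with $z$ central. Then $z$ is a root of unity of order prime to $p$ in the local ring $Z/(U_s)$, and hence is a constant. It follows that $f$ lies in the center of $P$, which is $\cO/p$.

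Thus $q\theta=q\kappa_{c_0}$ for some parameter $c_0$, and $\theta-\kappa_{c_0}=d_0h_0(\theta-\kappa_{c_0})$. Lift $h_0(\theta-\kappa_{c_0})$ to a $G$-equivariant map $\eta:U \to \cB$. Then $X-p\eta$ has the required property.
\end{proof}

\subsection{The descent homomorphism} From now on we fix $\lambda=41/462$. Proposition \ref{normal form} gives a parameter $c''$ and a homomorphism
\begin{equation} \label{Phi}
\Phi:H_{c'}(V) \longrightarrow \End(M) \otimes \cB_\lambda \cong \End(M) \otimes H_{c'',\lambda}(U), \quad \Phi(w)=w_M \otimes w,
\end{equation}
where the source is taken over $K$. We give the target the valuation induced by the lattice $M$ and $\nu_\lambda$. Then $\widehat{H}'$ has non-negative valuation, $Y_i \equiv X(x_i')$ modulo $p\widehat{H}'$, and the elements $x^\beta w$ form a basis of $\End(M) \otimes \cO W$ modulo $p$ and $X$. Consequently:
\begin{equation} \label{orthogonal}
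\text{the $\Phi(Y^\alpha x^\beta w)$ form an orthogonal basis, with valuations $(1/2-\lambda)|\alpha|$.}
\end{equation}
Here \emph{orthogonal} means that the valuation of a sum is the least valuation of its terms. In particular $\Phi$ is injective and has dense image.

\section{Determination of the parameter}

\subsection{Summary} The parameter $c''$ in \eqref{Phi} was produced by a limiting process. To compute it we show that the parameter of a symplectic reflection algebra can be recovered from its cyclic homology. In \ref{cyclic} and \ref{pfaffian} we use the notation of Section 2.

\subsection{Cyclic homology} \label{cyclic} For a $K$-algebra $\cA$ containing $KW$ we use the normalized Hochschild chains relative to $KW$,
$$\overline{C}_j(\cA)=\big(\cA \otimes_{KW} (\cA/KW)^{\otimes_{KW} j}\big)/[KW,\cdot\,],$$
with the Hochschild differential $b$ and the Connes differential $B$. Since $KW$ is separable these compute the usual Hochschild and cyclic homology (see \cite{Lod}, Theorem 1.2.13). Thus $HC_{2m}(\cA)$ is the homology of $b+B$ at $\overline{C}_{2m} \oplus \overline{C}_{2m-2} \oplus \cdots \oplus \overline{C}_0$. A central element $z$ of $KW$, placed in $\overline{C}_0$, defines a class in each $HC_{2m}(\cA)$, and the periodicity operator $S$ takes each of these classes to the previous one. For $H_{c,\lambda}$ we use completed tensor products, and for $H_c^\dagger$ the direct limit of the resulting complexes.

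\begin{lemma} \label{cyclic comparison}
The map $HC_\bullet(H_c) \to HC_\bullet(H_c^\dagger)$ is an isomorphism. Moreover $HH_j(H_c)=0$ for $j>2n$, and $HH_{2n}(H_c)$ is one-dimensional.
\end{lemma}
\begin{proof}
The volume form identifies the complex \eqref{differential} with values in $\cA$ with the Koszul complex $(\cA \otimes \Lambda^\bullet V)_W$, reversing the grading. Antisymmetrization maps the latter to $\overline{C}_\bullet(\cA)$, and is a chain map because $[V,V] \subseteq KW$. It is a quasi-isomorphism for $\cA=H_c$ and for $\cA=H_{c,\lambda}$. To see this, filter by degree in the first case and by $\nu_\lambda$ in the second. The first filtration is bounded below and the second is discrete and complete. In both cases the associated graded map is the usual comparison of the Koszul and bar complexes for $S(V) \rtimes W$, over a ring in which $|W|$ is invertible.

Passing to the limit over $\lambda$, Corollary \ref{homotopy corollary}(a) shows that $H_c \to H_c^\dagger$ induces an isomorphism on Hochschild homology, and hence on cyclic homology. It also identifies $HH_j(H_c)$ with the part of $\Omega_0$ in cohomological degree $2n-j$.
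\end{proof}

\subsection{The Pfaffian} \label{pfaffian} Define a central element $\Pf_c$ of $KW$ by $\kappa_c^n=\Pf_c \cdot \omega^n$, where the powers are exterior powers. If $\omega_{s_1} \wedge \cdots \wedge \omega_{s_i} \neq 0$ then the planes $V_{s_1},\dots,V_{s_i}$ are independent, so $r(s_1 \cdots s_i)=i$ by Lemma \ref{codimension lemma}. Since $n\,\omega^{n-1} \wedge \omega_s=\omega^n$, we obtain
\begin{equation} \label{Pf expansion}
\Pf_c=1-2\sum_s c_s s+(\text{a combination of elements $w$ with $r(w) \geq 2$}).
\end{equation}

\begin{lemma} \label{Pf lemma}
A central element of $KW$ has class zero in $HC_{2n-2}(H_c)$ if and only if it is a multiple of $\Pf_c$.
\end{lemma}
\begin{proof}
We use the following notation. In an expression built from symbols $\kappa$, each with two arguments, and symbols $x$, each with one, and having $2n$ arguments in all, $\Alt$ denotes the alternating sum over all ways of inserting $x_1,\dots,x_{2n}$. Here $\kappa$ stands for $\kappa_c$. Under $\Alt$ we have $xx=\kappa/2$, and $x\kappa=\kappa x$ by the Jacobi identity. Put
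$$\alpha_i=\Alt(\kappa^{n-i}x \otimes x^{\otimes(2i-1)}) \in \overline{C}_{2i-1} \quad \text{and} \quad \beta_i=\Alt(\kappa^{n-i} \otimes x^{\otimes 2i}) \in \overline{C}_{2i}.$$
In $b\alpha_i$ the inner terms vanish because $\kappa$ takes values in $KW$, and each of the two outer terms is $\beta_{i-1}/2$. In $B\alpha_i$ the sign of each of the $2i$ terms cancels that of the cyclic permutation, and the factor $\kappa^{n-i}$ may be moved to the front. Thus
$$b\alpha_i=\beta_{i-1} \quad \text{and} \quad B\alpha_i=2i\beta_i.$$
Put $t_1=1$ and $t_{i+1}=-2it_i$. The boundary of $\sum_{i=1}^n t_i\alpha_i$ in $\overline{C}_{2n-2} \oplus \cdots \oplus \overline{C}_0$ is then $\beta_0$, which is a non-zero multiple of $\Pf_c$.

It remains to see that the kernel in question has dimension at most one. Block's theorem \cite{Blo} states that if $\cA$ is a non-negatively filtered algebra over a field of characteristic zero, and the Hochschild homology of its associated graded algebra vanishes in large degrees, then $HC_j(F_0\cA) \to HC_j(\cA)$ is an isomorphism for large $j$. This applies to $H_c$, with $F_0=KW$. By Lemma \ref{cyclic comparison} and Connes' exact sequence, $S:HC_{j+2}(H_c) \to HC_j(H_c)$ is an isomorphism for $j \geq 2n$. So the center of $KW$ injects into $HC_{2n}(H_c)$. The kernel of $S:HC_{2n}(H_c) \to HC_{2n-2}(H_c)$ is a quotient of $HH_{2n}(H_c)$, which is one-dimensional.
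\end{proof}

\begin{proposition} \label{parameter}
In \eqref{Phi} we have $c''=c$.
\end{proposition}
\begin{proof}
Compose $\Phi$ with the trace map
$$(m_0 \otimes a_0) \otimes \cdots \otimes (m_j \otimes a_j) \mapsto \tr(m_0 \cdots m_j)\,a_0 \otimes \cdots \otimes a_j.$$
This gives a map $\overline{C}_\bullet(H_{c'}(V)) \to \overline{C}_\bullet(H_{c''}^\dagger(U))$ that commutes with $b$ and $B$ and sends $w$ to $\rho_p(w)w$. By Lemmas \ref{cyclic comparison} and \ref{Pf lemma}, it sends $\Pf_{c'}$ to a multiple of $\Pf_{c''}$. Comparing the coefficients of $1$ and $s$ in \eqref{Pf expansion} gives
$$c''_s=\frac{\rho_p(s)}{\rho_p(1)}\,c'_s=\frac{[p](\zeta_s)}{p}\,c'_s=c_s. \qedhere$$
\end{proof}

\section{Proof of the scaling theorem}

\subsection{Finite-dimensional modules are continuous} We keep the notation of Section 4. We give $H_c(U)$ the valuation $\nu_\lambda$, and $H_{c'}(V)$ the valuation pulled back by $\Phi$. By \eqref{orthogonal} and Proposition \ref{parameter}, their completions are $H_{c,\lambda}(U)$ and $\End(M) \otimes H_{c,\lambda}(U)$. All of this is compatible with replacing $K$ by a finite extension.

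\begin{lemma} \label{continuity}
The action of $H_c(U)$ or $H_{c'}(V)$ on any finite-dimensional module is continuous.
\end{lemma}
\begin{proof}
We first show that every trace on either algebra is continuous. For $H_c(U)$ this is Corollary \ref{homotopy corollary}(b). Given a trace $\tau$ on $H_c(U)$, we therefore obtain a continuous trace $(\tr \otimes \tau) \circ \Phi$ on $H_{c'}(V)$, with value $\rho_p(w)\tau(w)$ at $w$. The representations $U$ and $V$ have the same elliptic elements, and $\rho_p$ does not vanish. So by Corollary \ref{homotopy corollary}(b), applied to both algebras, every trace on $H_{c'}(V)$ arises in this way.

If $L$ is absolutely simple, its matrix coefficients have the form $a \mapsto \tr(aa',L)$ with $a'$ in the algebra. They are therefore continuous.

For general $L$ we may enlarge $K$ so that the composition factors are absolutely simple. Each algebra has an orthogonal basis consisting of words in a finite set of generators, in which the valuation of a basis word is the sum of the valuations of its letters. For $H_{c'}(V)$ this is \eqref{orthogonal}. Hence a module is continuous if and only if every word in these generators acts by a matrix whose valuation is at least that sum minus a constant. Write the action on $L$ in block triangular form, with $l$ diagonal blocks. Each block of the matrix of a word is a sum of products of at most $l$ words acting on composition factors and at most $l-1$ off-diagonal blocks of generators. By the ultrametric inequality the condition passes from the composition factors to $L$.
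\end{proof}

\subsection{Proof of Theorem \ref{main theorem}} Suppose first that $k=p$ is prime. By Lemma \ref{continuity} and density, the finite-dimensional modules over $H_c(U)$ and over $H_{c'}(V)$ are the same as the continuous finite-dimensional modules over their completions. These completions are Morita equivalent by $L \mapsto M \otimes L$, and $w$ acts on $M \otimes L$ by $w_M \otimes w$. Every finite-dimensional module over $\overline{\QQ}_p$, and every homomorphism between two of them, is defined over a finite extension of $K$. This proves (a) and (b) for $k=p$.

In general write $k=lp$. Multiplication by algebraic integers preserves integrality of the parameter, so by induction we may compose the equivalences for the pairs $(V^{(k)},V^{(l)})$ and $(V^{(l)},V)$. The identity $[lp](\zeta)=[l](\zeta)\,[p](\zeta^l)$ shows that the parameter and the character transform as stated.

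For (c) we use Losev's classification of primitive ideals (\cite{Los}, Section 1.3). It implies that $H_c(V)$ is simple if and only if there is no non-trivial parabolic subgroup $W'$ (that is, stabilizer of a vector) whose symplectic reflection algebra has a non-zero finite-dimensional module. Here $W'$ acts on the complement of its fixed space, and the parameter is the restriction of $c$. The representations $V$ and $V^{(k)}$ have the same parabolic subgroups, and (a) applies to each of them. \qed

\section{The rational parking spaces}

\subsection{Proof of Theorem \ref{parking theorem}(a)} The representation $V^{(k)}$ is again that of an irreducible quaternionic reflection group, so its invariant alternating forms are the multiples of $\omega$. From $n\,\omega^{n-1} \wedge \omega_s=\omega^n$ we get $\sum_s \omega_s=(N/n)\omega$. Therefore $\kappa_{1/g}$ acts by zero on the trivial representation of $W$, which thus becomes an $H_{1/g}(V^{(k)})$-module with $V^{(k)}$ acting by zero.

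Let $L$ be any finite-dimensional module for this algebra. Taking traces in \eqref{relation} gives $\sum_s \tr(s,L)=N\dim(L)$, so every reflection acts trivially on $L$. Then $W$ acts trivially, and $V^{(k)}$ acts by zero because it has no invariants. Hence every finite-dimensional module is a direct sum of copies of the trivial one. Now apply Theorem \ref{main theorem}. \qed

\subsection{Proof of Theorem \ref{parking theorem}(b)} Let $\zeta_1^{\pm 1},\dots,\zeta_r^{\pm 1}$ be the eigenvalues of $w$ on $V_w$, where $r=r(w)$. Choose square roots and put $\Delta=\prod_i (\zeta_i^{1/2}-\zeta_i^{-1/2})$. If $\gamma_j$ denotes the Galois automorphism raising the $2|W|$th roots of unity to the power $j$, then
$$\rho_k(w)=k^{n-r}\gamma_k(\Delta)/\Delta.$$
The number $\Delta^2=(-1)^r\det(1-w,V_w)$ is rational, so $\gamma_j$ fixes $\Delta$ whenever $j$ is a square. Also $\gamma_{-1}(\Delta)=(-1)^r\Delta$. Hence
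$$\rho_k(w)=\epsilon^{r(w)}k^{n-r(w)},$$
and averaging over $W$ gives the first formula, since $c_W(t)=\sum_w t^{r(w)}$.

For the second, recall that parabolic subgroups of quaternionic reflection groups are generated by reflections \cite{BST}, so every fixed space is an intersection of reflecting hyperplanes. The sum of $\sgn$ over the pointwise stabilizer of such an intersection $E$ is zero unless $E=V$. By M\"obius inversion, the sum of $\sgn(w)$ over the elements with fixed space $E$ is the value at $E$ of the M\"obius function of the intersection lattice. By Section 2 of \cite{GrGu}, the polynomial $p_W(-t)$ is the sum of these values weighted by $t$ to the quaternionic codimension of $E$. Therefore
$$\sum_w \sgn(w)k^{n-r(w)}=k^np_W(-1/k). \qed$$

\subsection{Three exceptional groups} \label{examples} We use Cohen's notation \cite{Coh} and the tables of \cite{GrGu}. The groups $W(S_2)$, $W(S_3)$ and $W(U)$ are generated by matrices of rational quaternions, so their characters are rational, and all their reflections have order two.

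\begin{itemize}
\item[(a)] For $W(S_2)$ we have $g=36$ and $|W|=2^{10} \cdot 3^4$, and $-23$ is a square modulo $2|W|$. At the parameter $-23/36$ the unique finite-dimensional irreducible module has dimension $23^4$. The factor $1+23t$ of $c_W(t)$ says that it has no non-zero $W$-invariant vector.
\item[(b)] For $W(S_3)$ we have $g=90$ and $|W|=2^{13} \cdot 3^4 \cdot 5$, and $-71$ is a square modulo $2|W|$. At the parameter $-71/90$ the unique finite-dimensional irreducible module has dimension $71^4$. The factor $1+71t$ of $c_W(t)$ says that it has no non-zero $W$-invariant vector.
\item[(c)] For $W(U) \cong \{\pm 1\} \times \mathrm{PSU}_5(2)$ we have $g=66$. At the parameter $49/66$ the unique finite-dimensional irreducible module has dimension $49^5$. The factor $1+49t$ of $p_W(t)$ says that it does not contain the sign character.
\end{itemize}

In particular the parameters in (a) and (b) are aspherical: the symmetrizing idempotent annihilates a non-zero module.

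\end{document}
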